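\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\HP}{\mathcal{H}_{\mathcal{P}}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\dimP}{\dim_{\mathcal{P}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Parabolic Nodal and Singular Sets]{A Short Proof of the Structure Theorems for Parabolic Nodal and Singular Sets}
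\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hallgren, Koirala, and Ma proved that the nodal and singular sets of a solution to a parabolic inequality with parabolic Lipschitz coefficients obey sharp Minkowski bounds, and lie up to a null set in regular parabolic Lipschitz graphs of bounded total content. We give a short proof of both theorems. The equation and a known doubling inequality are used once, to approximate the solution at all small scales by polynomials of a fixed degree. The rest is an elementary stopping time argument. Our content bound does not depend on the flatness of the graphs, and for caloric functions of frequency at most $\Lambda$ we improve the constant in the volume bound from $C^{\Lambda^4}$ to $C^{\Lambda^2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a weak solution $u$, on an open subset of $\R^n\times\R$, of
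\begin{equation}\label{eq:pde}
\begin{gathered}
|\partial_t u-\dv(a\nabla u)|\le M(|u|+|\nabla u|),\\
(1+M)^{-1}I\le a\le(1+M)I,\qquad |a^{ij}(\bx)-a^{ij}(\by)|\le M|\bx-\by|.
\end{gathered}
\end{equation}
Here $a$ is symmetric, and $|\bx|\coloneqq\max\{|x|,|t|^{1/2}\}$ for $\bx=(x,t)$. The nodal set and the singular set of $u$ are
\[
Z(u)\coloneqq\{u=0\},\qquad S(u)\coloneqq\{u=|\nabla u|=0\}.
\]
Under a doubling condition, Hallgren, Koirala, and Ma \cite{HKM} bounded the parabolic Minkowski contents of these sets in dimensions $n+1$ and $n$, and covered almost all of each set by regular parabolic Lipschitz graphs. The purpose of this paper is to prove these results, under the same hypotheses, by a much simpler argument. The theorems are stated in Section \ref{sec:results}, and the argument is summarized in Section \ref{sec:outline}.

\subsection{Background}

For elliptic equations, Han \cite{Han94} proved that the singular set is rectifiable by studying the leading homogeneous polynomial of the solution at each point. Minkowski bounds with a small loss in the exponent are due to Cheeger, Naber, and Valtorta \cite{CNV}. Naber and Valtorta \cite{NV} removed the loss. They stop each point at the scale where its frequency drops, place the stopped points near a Lipschitz graph, and induct on the frequency. Lin and Shen \cite{LS} adapted this scheme to homogenization, controlling the leading polynomial by summing the errors of successive harmonic approximations. See \cite{HJ23,JW} for H\"older and Dini coefficients. Each of these proofs of a Minkowski bound relies on a frequency or doubling index that is monotone in an exact or approximate sense.

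For parabolic equations, Han and Lin \cite{HL} bounded the Euclidean measure of the nodal set in space-time, and Huang and Jiang \cite{HJ24} bounded it on each time slice. Expansions at a single point by homogeneous caloric polynomials are classical \cite{AV,Han98}. The proof in \cite{HKM} builds on an almost monotone Gaussian frequency and a stability analysis of the rescaled equation. It then uses neck decompositions, Carleson estimates for $\beta$-numbers, and a Whitney-type extension. More recently, Chen \cite{Che} treated singular sets in parabolic homogenization by a stopping argument in the style of \cite{LS}, with the estimate of \cite{HKM} as an input at small scales.

\subsection{Main results}\label{sec:results}

\subsubsection{General setting}
Let $P(\bx,r)\coloneqq\{\by\colon|\by-\bx|<r\}$, and let $P(A,r)$ be the $r$-neighborhood of a set $A$. We denote by $\HP^k$ the Hausdorff measure of the metric $|\bx-\by|$, defined through sums of $k$-th powers of diameters. Suppose that $u$ solves \eqref{eq:pde} on $P(\bo,5)$ and that
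\begin{equation}\label{eq:theta}
\Theta\coloneqq\sup_{t\in[-2,2]}\frac{\int_{B(0,5)\times[-25,t]}u^2\,d\HP^{n+2}}{\int_{B(0,1/2)}u^2(x,t)\,dx}<\infty,
\end{equation}
the denominators being nonzero. As in \cite{HKM}, we write $\sC^{n+1}(u)\coloneqq Z(u)$ and $\sC^n(u)\coloneqq S(u)$.

A \emph{plane} is a translate of $L\times\{0\}$ or of $L\times\R$, where $L\subseteq\R^n$ is a linear subspace. Its parabolic dimension $\dimP$ is $\dim L$ in the first case and $\dim L+2$ in the second. A plane $V$ of the second kind is \emph{vertical}, and we then put $V^\perp\coloneqq L^\perp\times\{0\}$. For vertical $V$, a compactly supported function $F\colon V\to V^\perp$ is \emph{$\epsilon$-regular parabolic Lipschitz} if it is $\epsilon$-Lipschitz for the parabolic metric and
\[
\partial_t^{1/2}F(x,t)\coloneqq\breve c\int_\R\frac{F(x,t+h)-F(x,t)}{|h|^{3/2}}\,dh
\]
has BMO norm less than $\epsilon$ with respect to the parabolic balls of $V$. Here $\breve c$ is a fixed normalizing constant.

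The next two theorems are the main results of \cite{HKM}.

\begin{theorem}\label{thm:graphs}
Let $u$ satisfy \eqref{eq:pde} on $P(\bo,5)$ and \eqref{eq:theta}, let $k\in\{n,n+1\}$, and let $\epsilon\in(0,1]$. There are countably many points $\bx_i\in P(\bo,\frac12)$, radii $r_i\in(0,1]$, vertical planes $V_i$ with $\dimP V_i=k$, and $\epsilon$-regular parabolic Lipschitz functions $F_i\colon V_i\to V_i^\perp$ such that
\[
\sum_i r_i^k\le C(M,\Theta),\qquad \HP^k\Big(\big(\sC^k(u)\cap P(\bo,\tfrac14)\big)\setminus\bigcup_iG_i\Big)=0,
\]
where $G_i\coloneqq\{\bv+F_i(\bv)\colon\bv\in V_i\cap P(\bx_i,10r_i)\}$.
\end{theorem}

\begin{theorem}\label{thm:volume}
For $u$ and $k$ as in Theorem \ref{thm:graphs} and all $r\in(0,\frac1{12}]$,
\[
\HP^{n+2}\big(P(\sC^k(u),r)\cap P(\bo,\tfrac14)\big)\le C(M,\Theta)\,r^{n+2-k}.
\]
\end{theorem}

\begin{remark}
In \cite{HKM} the bound for $\sum_ir_i^k$ also depends on $\epsilon$. Our proof shows in addition that $\partial_t^{1/2}F_i$ is small in $L^\infty$. The set left uncovered is empty if $k=n+1$, and has $\sigma$-finite $\HP^{n-1}$ measure if $k=n$.
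\end{remark}

\begin{remark}
We do not discuss the quantitative strata or the time slice corollaries of \cite{HKM}. One of the latter, a bound for $\mathcal H^{n-2}(S(u)\cap(B(0,1)\times\{t\}))$ that is uniform over almost every $t$, does not hold as stated. Indeed, let $n\ge2$ and $\eta=e^{-26\lambda^2}$, and consider the caloric function
\[
u=x_1\big(x_1^2+6t+\eta e^{-\lambda^2t}\sin\lambda x_2\big).
\]
Then $\Theta$ stays bounded as $\lambda\to\infty$. For every $t\in(-\eta/6,0)$, the slice of $S(u)$ contains the set $\{x_1=0,\ \eta\sin\lambda x_2=-6te^{\lambda^2t}\}$, whose measure in $B(0,1)$ is of order $\lambda$.
\end{remark}

\subsubsection{Caloric setting}
Let $\Phi_h$ be the heat kernel at time $h$, and for $\bx=(x,t)$ set
\[
[v]_{\bx,s}^2\coloneqq\int_{\R^n}|v(y,t-s^2)|^2\,\Phi_{s^2}(x-y)\,dy.
\]
Put $T\coloneqq10^5$. We consider caloric functions with
\begin{equation}\label{eq:growth}
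0<[u]_{\bo,\sqrt T}<\infty,\qquad u(\cdot,t)=\Phi_{t+T}*u(\cdot,-T)\quad\text{for }|t|<T.
\end{equation}
By Tychonoff's uniqueness theorem, the functions of mild growth in \cite{HKM} satisfy this representation wherever they are defined. Poon's frequency \cite{Poo} is $N(s^2)\coloneqq2s^2[\nabla u]_{\bo,s}^2/[u]_{\bo,s}^2$. The effective nodal set $\sC_r^{n+1}(u)$ and the effective singular set $\sC_r^n(u)$ of \cite{HKM} consist of the points $\bx\in P(\bo,1)$ such that, for all $s\in[r,1]$,
\begin{equation}\label{eq:effective}
\inf_{P(\bx,s/16)}u^2\le\tfrac18[u]_{\bx,s}^2,\qquad\text{respectively}\qquad\inf_{P(\bx,s/16)}\big(u^2+2s^2|\nabla u|^2\big)\le\tfrac1{16}[u]_{\bx,s}^2.
\end{equation}
In particular, $\sC^k_r(u)\supseteq\sC^k(u)\cap P(\bo,1)$.

\begin{theorem}\label{thm:caloric}
Let $u$ satisfy \eqref{eq:growth} and $N(T)\le\Lambda$, where $\Lambda\ge1$. Then, for $k\in\{n,n+1\}$ and $r\in(0,1]$,
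\[
\HP^{n+2}\big(P(\sC_r^k(u),r)\big)\le C^{\Lambda^2}r^{n+2-k}.
\]
\end{theorem}

This was proved in \cite{HKM} with $C^{\Lambda^4}$ in place of $C^{\Lambda^2}$.

\subsection{Outline of the proof}\label{sec:outline}

Apart from textbook facts, we use only the doubling inequality of Escauriaza, Fern\'andez, and Vessella \cite{EFV}, which is an input to \cite{HKM} as well. From it we deduce that on every ball of small radius $s$, the solution agrees with a polynomial of bounded degree up to a relative error $Cs^{1/2}$ (Proposition \ref{prop:approx}). Sections \ref{sec:approximable}--\ref{sec:graphs} apply to any function with this property.

The \emph{index} of a ball is the degree $m$ of the largest homogeneous part of its polynomial. It is modeled on the central index of Wiman--Valiron theory \cite{Hay}. We shrink the ball until $s^{-m}\sup_{P(\bx,s)}|u|$ has grown by a large fixed factor. Until then the approximation errors form a geometric series, as in Campanato's argument \cite{Cam}, so the parts of degree at least $m$ cannot account for the growth. The index has therefore dropped when we stop (Lemma \ref{lem:stop}). This observation replaces the monotonicity of the frequency, its pinching at integers, and the quantitative uniqueness of tangent polynomials.

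The induction on the degree follows \cite{NV}, and so does the special treatment of harmonic polynomials in two variables. Our control of the leading polynomial is close to that in \cite{LS,Che}. In each step of the induction, however, we need only one Vitali cover. We count its balls by showing that their projections to a plane have bounded overlap (Lemma \ref{lem:cover}).

Once $\HP^k(\sC^k(u))$ is bounded, Theorem \ref{thm:graphs} needs no further uniform estimate. As in \cite{Han94}, we compare the leading polynomials at nearby points. This yields graphs that are $\frac34$-H\"older in time, and such graphs have a bounded half-derivative. The bound for $\sum_ir_i^k$ then comes from the definition of Hausdorff measure.

\subsection*{Notation}
We fix $k\in\{n,n+1\}$ and write $\ell\coloneqq n+2-k\in\{1,2\}$ for the codimension. We set
\[
\norm{v}_{\bx,s}\coloneqq\sup_{P(\bx,s)}|v|,\qquad\norm{v}^*_{\bx,s}\coloneqq\norm{v}_{\bx,s}+s\norm{\nabla v}_{\bx,s},\qquad\norm v\coloneqq\norm v_{\bo,1},
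\]
and
\[
J_sv\coloneqq|v|+(\ell-1)s|\nabla v|,
\]
so that $\sC^k(u)=\{J_su=0\}$. Degrees and homogeneity are always parabolic, with $t$ of degree two. Orthogonal projection onto $V$ is denoted by $\pi_V$. All constants may depend on $n$. Given an integer $D\ge1$, the letter $\Gamma$ stands for a constant of the form $C(n,M)^D$, which may increase from line to line. This explicit form matters only for Theorem \ref{thm:caloric}.

\section{Approximable Functions}\label{sec:approximable}

In this section, we isolate the property of solutions that we use, define the index, and prove the stopping time lemma.

\subsection{Norms of polynomials}
For polynomials $p$ of degree at most $D$, the sum of the absolute values of the coefficients, the norm $\norm p$, and the norm of $p$ in $L^2(P(\bo,1))$ agree up to factors $\Gamma$. The only point to check is that the last quantity controls the first. For this, expand $p$ in products of orthonormal Legendre polynomials on a box inscribed in $P(\bo,1)$. There are at most $(D+1)^{n+1}$ such products, and each has coefficients bounded by $\Gamma$.

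Consequently, if $p^j$ denotes the homogeneous part of degree $j$ of $p(\bx+\cdot)$, then
\begin{equation}\label{eq:norms}
s^j\norm{p^j}+s\norm{\nabla p}_{\bx,s}+s^2\norm{\partial_tp}_{\bx,s}+\norm p_{\bx,2s}\le\Gamma\norm p_{\bx,s}.
\end{equation}

\subsection{The index}
We call a polynomial $p$ \emph{admissible} if it has degree at most $D$ and satisfies $\partial_tp=\dv(b\nabla p)$ for some constant symmetric matrix $b$ with $(1+M)^{-1}I\le b\le(1+M)I$. This property is preserved by translations, spatial rotations, and parabolic dilations, and it passes to homogeneous parts and to limits.

\begin{definition}
Let $\Omega\subseteq\R^{n+1}$ be compact, and let $u$ and $\nabla u$ be continuous on $P(\Omega,2)$. We say that $u$ is \emph{$D$-approximable on $\Omega$} if, for all $\bx\in\Omega$ and $s\in(0,1]$, we have $\norm u_{\bx,s}>0$ and there is an admissible polynomial $p_{\bx,s}$ with
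\begin{equation}\label{eq:approx}
\norm{u-p_{\bx,s}}^*_{\bx,s}\le s^{1/2}\norm u_{\bx,s}.
\end{equation}
We fix such polynomials and let $p^j_{\bx,s}$ be the part of degree $j$ of $p_{\bx,s}(\bx+\cdot)$. The \emph{index} $\ind(\bx,s)\in\{0,\dots,D\}$ is the least $j$ that maximizes $s^j\norm{p^j_{\bx,s}}$.
\end{definition}

\noindent\textbf{Convention:} Until the end of Section \ref{sec:graphs}, $u$ is $D$-approximable on $\Omega$. When we multiply $u$ by a positive constant, we do the same to every $p_{\bx,s}$, so the index is unchanged.

For $s\le\frac14$, \eqref{eq:approx} gives $\frac12\norm u_{\bx,s}\le\norm{p_{\bx,s}}_{\bx,s}\le2\norm u_{\bx,s}$. Hence
\begin{equation}\label{eq:index}
\frac{\norm u_{\bx,s}}{2(D+1)}\le\max_js^j\norm{p^j_{\bx,s}}\le\Gamma\norm u_{\bx,s}.
\end{equation}

\subsection{The stopping scale}
The next lemma provides a single homogeneous polynomial that describes $u$ down to a scale at which the index is smaller.

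\begin{lemma}\label{lem:stop}
There is $\bar R\in[\Gamma^{-1},\frac14]$ with the following property. Let $\bx\in\Omega$, $R\in(0,\bar R]$, and $m\in\{0,\dots,D\}$, and suppose $\norm u_{\bx,R}\le R^m$. Then there are $\rho\in[0,R)$ and an admissible polynomial $q$, homogeneous of degree $m$ and possibly zero, such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{stop1} $\norm{q-p^m_{\bx,R}}\le\Gamma R^{1/2}$;
\item\label{stop2} $\norm{u-q(\cdot-\bx)}^*_{\bx,s}\le\Gamma s^m\big(\rho/s+(s/R)^{1/2}\big)$ for all $s\in(\rho,R]$;
\item\label{stop3} if $\rho>0$, then $\ind(\bx,\rho)<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit $\bx$ from the subscripts of the polynomials. For $K\ge2$ to be chosen, define
\[
\rho\coloneqq\inf\big\{\sigma\in(0,R]\colon\norm u_{\bx,s}\le Ks^m\text{ for all }s\in[\sigma,R]\big\},\qquad I\coloneqq[\rho,R]\setminus\{0\}.
\]
By continuity, $\rho<R$, and $\norm u_{\bx,\rho}=K\rho^m$ if $\rho>0$. Until $K$ is fixed, $\Gamma$ does not depend on $K$.

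If $\sigma,s\in I$ and $s/2\le\sigma\le s$, then \eqref{eq:approx} gives $\norm{p_s-p_\sigma}_{\bx,\sigma}\le2Ks^{m+1/2}$. By \eqref{eq:norms}, we get $\norm{p_s^j-p_\sigma^j}\le\Gamma Ks^{m-j+1/2}$. Summing over dyadic scales, we obtain for all $\sigma\le s$ in $I$ that
\begin{equation}\label{eq:telescope}
\norm{p^j_s-p^j_\sigma}\le
\begin{cases}
\Gamma Ks^{m-j+1/2}&\text{if }j\le m,\\
\Gamma K\sigma^{m-j+1/2}&\text{if }j>m.
\end{cases}
\end{equation}
Let $q\coloneqq p^m_\rho$ if $\rho>0$, and $q\coloneqq\lim_{\sigma\to0}p^m_\sigma$ if $\rho=0$. In both cases,
\begin{equation}\label{eq:middle}
\norm{p^m_s-q}\le\Gamma Ks^{1/2}\qquad\text{for }s\in I.
\end{equation}

By \eqref{eq:index}, we have $\norm{p^j_R}\le\Gamma R^{m-j}$, and $\norm{p^j_\sigma}\le\Gamma K\sigma^{m-j}$ for $\sigma\in I$. We use \eqref{eq:telescope} to compare $p_s^j$ with $p_R^j$ when $j\ge m$. When $j<m$, we compare it with $p_\sigma^j$ and let $\sigma$ tend to $\rho$. This gives, for $s\in I$,
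\begin{equation}\label{eq:parts}
s^{j-m}\norm{p^j_s}\le
\begin{cases}
\Gamma\,(s/R+Ks^{1/2})&\text{if }j>m,\\
\Gamma\,(1+KR^{1/2})&\text{if }j=m,\\
\Gamma K(\rho/s+s^{1/2})&\text{if }j<m.
\end{cases}
\end{equation}

With $\Gamma$ as in \eqref{eq:parts}, set $K\coloneqq5(D+1)\Gamma$ and $\bar R\coloneqq K^{-2}$. If $\rho>0$ and $j\ge m$, then
\[
\rho^j\norm{p^j_\rho}\le2\Gamma\rho^m<\frac{K\rho^m}{2(D+1)}=\frac{\norm u_{\bx,\rho}}{2(D+1)}.
\]
In view of \eqref{eq:index}, this proves \ref{stop3}. We may now absorb $K$ into $\Gamma$. Then \ref{stop1} is \eqref{eq:middle} with $s=R$. Finally, by \eqref{eq:approx} and \eqref{eq:norms},
\[
\norm{u-q(\cdot-\bx)}^*_{\bx,s}\le Ks^{m+1/2}+\Gamma s^m\norm{p_s^m-q}+\Gamma\sum_{j\ne m}s^j\norm{p_s^j},
\]
so \ref{stop2} follows from \eqref{eq:middle} and \eqref{eq:parts}.
\end{proof}

\section{Symmetry of Homogeneous Polynomials}

In this section, we attach a plane to each admissible homogeneous polynomial. We begin with the only form of cone splitting that we need.

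\begin{lemma}\label{lem:split}
Let $q$ be homogeneous of degree $m\le D$, and let $\bz=(z,\tau)$ satisfy $|\bz|\le1$. Then
\[
\norm{z\cdot\nabla q}+|\tau|\,\norm{\partial_tq}\le\Gamma\norm{q(\cdot+\bz)-q}.
\]
\end{lemma}

\begin{proof}
The parts of $q(\cdot+\bz)-q$ of degrees $m-1$ and $m-2$ are $z\cdot\nabla q$ and $\tau\partial_tq+\frac12(z\cdot\nabla)^2q$. By \eqref{eq:norms}, both are bounded by the right-hand side, and $\norm{(z\cdot\nabla)^2q}\le\Gamma\norm{z\cdot\nabla q}$.
\end{proof}

For a plane $V$ through the origin, let $\Sigma_V\coloneqq\{\bz\colon|\bz|=1,\ |\pi_V\bz|\le\frac12\}$. Every $\bz\in\Sigma_V$ satisfies $|\bz-\pi_V\bz|\ge\frac12$. The following dichotomy says that either $\sC^k(q)$ stays near a $k$-dimensional plane, or the approximate symmetries of $q$ stay near a plane of lower dimension.

\begin{proposition}\label{prop:dichotomy}
Let $q\ne0$ be admissible and homogeneous of degree $m$. There is a plane $V$ through the origin for which one of the following holds:
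\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{casea} $\dimP V\le k$, and $J_1q(\bz)\ge\Gamma^{-1}\norm q$ for all $\bz\in\Sigma_V$;
\item\label{caseb} $\dimP V\le k-1$, and $\norm{q(\cdot+\bz)-q}\ge\Gamma^{-1}\norm q$ for all $\bz\in\Sigma_V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $\norm q=1$. If $m<\ell$, then $J_1q\ge1$ everywhere, and \ref{casea} holds with $V=\{\bo\}$. Suppose from now on that $m\ge\ell$.

Choose orthonormal coordinates in which the quadratic form $z\mapsto\int_{P(\bo,1)}(z\cdot\nabla q)^2$ is diagonal. Order them so that the numbers $\sigma_j\coloneqq\norm{\partial_jq}$ are nonincreasing, and put $\sigma_j\coloneqq0$ for $j>n$. The equivalence of norms gives $\sigma_j|z_j|\le\Gamma\norm{z\cdot\nabla q}$. Thus Lemma \ref{lem:split} yields
\begin{equation}\label{eq:split}
|\tau|\,\norm{\partial_tq}+\sum_{j=1}^n\sigma_j|z_j|\le\Gamma\norm{q(\cdot+\bz)-q}\qquad\text{for }|\bz|\le1.
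\end{equation}
Let $\delta$ be a small constant of the form $\Gamma^{-1}$, determined by the third case below.

First suppose $\sigma_{\ell+1}\ge\delta$. By \eqref{eq:split}, alternative \ref{caseb} holds with $V=\{x_1=\dots=x_{\ell+1}=0\}$, which has parabolic dimension $k-1$.

Next suppose $\norm{\partial_tq}\ge\delta$. The equation $\partial_tq=\dv(b\nabla q)$ gives $\sigma_1\ge\Gamma^{-1}\delta$. By \eqref{eq:split}, alternative \ref{caseb} holds with $V=\{x_1=t=0\}$, which has parabolic dimension $n-1\le k-1$.

Finally, suppose $\sigma_{\ell+1}<\delta$ and $\norm{\partial_tq}<\delta$. Let $q_0$ be obtained from $q$ by setting $t=0$ and $x_j=0$ for $j>\ell$. Then
\begin{equation}\label{eq:q0}
\norm{q-q_0}\le\Gamma\delta,\qquad\norm{\dv(b\nabla q_0)}\le\Gamma\delta,
\end{equation}
and in particular $\norm{q_0}\ge\frac12$ for small $\delta$. We show that \ref{casea} holds with $V=\{x_1=\dots=x_\ell=0\}$. If $\ell=1$, then $q_0=cx_1^m$ with $|c|\ge\frac12$. Hence $|q|\ge2^{-m-1}-\Gamma\delta$ on $\Sigma_V$, which suffices for small $\delta$.

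If $\ell=2$, then $n\ge2$, because $q_0=cx_1^m$ with $m\ge2$ would contradict \eqref{eq:q0}. Let $b'\coloneqq(b^{ij})_{i,j\le2}$, and regard $\zeta\coloneqq(b')^{-1/2}(x_1,x_2)$ as a complex variable. We can write
\[
q_0=\sum_{j=0}^mc_j\zeta^j\bar\zeta^{m-j},\qquad\dv(b\nabla q_0)=4\sum_{j=1}^{m-1}j(m-j)c_j\zeta^{j-1}\bar\zeta^{m-j-1}.
\]
Taking Fourier coefficients on $|\zeta|=1$ and using \eqref{eq:q0}, we find $|c_j|\le\Gamma\delta$ for $0<j<m$. Thus $q_1\coloneqq2\operatorname{Re}(c_m\zeta^m)$ satisfies $\norm{q-q_1}^*_{\bo,1}\le\Gamma\delta$, and so $|c_m|\ge\Gamma^{-1}$ for small $\delta$. On $\Sigma_V$ we have $|(x_1,x_2)|\ge\frac12$, and therefore $|\nabla q_1|\ge\Gamma^{-1}|c_m|\,|\zeta|^{m-1}\ge\Gamma^{-1}$. The constants in this case do not depend on $\delta$, so \ref{casea} follows when $\delta$ is small.
\end{proof}

\section{Covering and Volume Estimates}\label{sec:cover}

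In this section, we estimate the size of the sets
\[
E_r\coloneqq\Big\{\bx\in\Omega\colon J_su(\bx)\le\frac rs\norm u_{\bx,s}\text{ for all }s\in[r,1]\Big\},\qquad 0<r\le1.
\]
Each of them contains $\sC^k(u)\cap\Omega$.

\begin{theorem}\label{thm:cover}
For all $r\in(0,1]$ and $\by\in\R^{n+1}$, the set $E_r\cap P(\by,1)$ can be covered by at most $C(n,M)^{D^2}r^{-k}$ parabolic balls of radius $r$.
\end{theorem}

The theorem follows by iterating a lemma that lowers the index at the cost of a bounded factor in the $k$-dimensional content.

\begin{lemma}\label{lem:cover}
There is $\theta\in[\Gamma^{-1},\frac18]$ with the following property. Let $\bx_0\in\Omega$ and $0<r<R\le\theta$. Then there are finitely many $\bx_i\in\Omega$ and $r_i\in[r,R]$ such that
\[
E_r\cap P(\bx_0,\theta R)\subseteq\bigcup_{i\ge1}P(\bx_i,\theta r_i),\qquad\sum_{i\ge1}r_i^k\le\Gamma R^k,
\]
and, for each $i\ge1$, either $r_i=r$ or $\ind(\bx_i,r_i)<\ind(\bx_0,R)$.
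\end{lemma}

\begin{proof}
Take $\theta\le\min\{\bar R,\frac18\}$. Until $\theta$ is fixed in Claim \ref{claim:cone}, $\Gamma$ does not depend on $\theta$. Put
\[
E\coloneqq E_r\cap P(\bx_0,\theta R),\qquad m\coloneqq\ind(\bx_0,R),\qquad q\coloneqq p^m_{\bx_0,R}.
\]
Normalize $u$ so that $\norm u_{\bx_0,R}=(R/2)^m$. Then $\Gamma^{-1}\le\norm q\le\Gamma$ by \eqref{eq:index}. Let $V$ be the plane given by Proposition \ref{prop:dichotomy}.

For $\bx\in E$ we have $P(\bx,R/2)\subseteq P(\bx_0,R)$. We may therefore apply Lemma \ref{lem:stop} at $\bx$ with radius $R/2$, obtaining $\rho_\bx$ and $q_\bx$. Set $r_\bx\coloneqq\max\{\rho_\bx,r\}$, so that either $r_\bx=r$ or $\ind(\bx,r_\bx)<m$. On $P(\bo,R/2)$, the estimates \eqref{eq:approx} and \eqref{eq:norms} give, respectively,
\[
|p_{\bx,R/2}(\bx+\cdot)-p_{\bx_0,R}(\bx+\cdot)|\le2R^{m+1/2},\qquad|p_{\bx_0,R}(\bx+\cdot)-p_{\bx_0,R}(\bx_0+\cdot)|\le\Gamma\theta R^m.
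\]
Taking parts of degree $m$, and using Lemma \ref{lem:stop}\ref{stop1} and $R\le\theta$, we get $\norm{q_\bx-q}\le\Gamma\theta^{1/2}$. Hence Lemma \ref{lem:stop}\ref{stop2} shows that
\begin{equation}\label{eq:common}
\norm{u-q(\cdot-\bx)}^*_{\bx,s}\le\Gamma\theta^{1/2}s^m\qquad\text{whenever }\bx\in E\text{ and }\theta^{-1}r_\bx\le s\le4\theta R.
\end{equation}

\begin{claim}\label{claim:cone}
The following holds for a suitable $\theta=\Gamma^{-1}$. Let $\bx,\by\in E$ satisfy $|\by-\bx|\ge\theta^{-1}r_\bx$. In case \ref{caseb}, assume also that $r_\by\le2r_\bx$. Then $|\pi_V(\by-\bx)|>\frac12|\by-\bx|$.
\end{claim}

\begin{proof}
Let $d\coloneqq|\by-\bx|<2\theta R$, and write $\by-\bx=(dz,d^2\tau)$. Then $\bz\coloneqq(z,\tau)$ has $|\bz|=1$, and we must show that $\bz\notin\Sigma_V$. Note that $P(\by,d)\subseteq P(\bx,2d)$ and that \eqref{eq:common} applies at $\bx$ with $s=2d$. In particular, $\norm u_{\by,d}\le\Gamma d^m$.

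In case \ref{casea}, we use $\by\in E_r$ and $r/d\le\theta$ to get
\[
d^mJ_1q(\bz)\le J_du(\by)+\norm{u-q(\cdot-\bx)}^*_{\bx,2d}\le\Gamma\theta^{1/2}d^m.
\]
In case \ref{caseb}, \eqref{eq:common} applies also at $\by$ with $s=2d$, and so
\[
d^m\norm{q(\cdot+\bz)-q}=\norm{q(\cdot-\bx)-q(\cdot-\by)}_{\by,d}\le\Gamma\theta^{1/2}d^m.
\]
In either case, Proposition \ref{prop:dichotomy} excludes $\bz\in\Sigma_V$ once $\theta$ is small.
\end{proof}

By Vitali's covering lemma, there are points $\bx_i\in E$, with $r_i\coloneqq r_{\bx_i}$, such that the balls $P(\bx_i,\theta r_i/5)$ are disjoint and the balls $P(\bx_i,\theta r_i)$ cover $E$. There are finitely many, since $r_i\ge r$. It remains to bound $\sum_ir_i^k$.

In case \ref{casea}, let $\mathcal I$ be the set of all $i\ge1$. In case \ref{caseb}, let $\mathcal I$ be one of the classes $\mathcal I_h\coloneqq\{i\colon2^{-h-1}R<r_i\le2^{-h}R\}$, $h=0,1,\dots$. We show that the sets
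\[
U_i\coloneqq V\cap P(\pi_V\bx_i,\theta r_i/20),\qquad i\in\mathcal I,
\]
have bounded overlap. Among those containing a given point, let $U_i$ have the least radius, and let $U_j$ be any other. Then
\[
|\pi_V(\bx_j-\bx_i)|<\theta r_j/10\le\tfrac12|\bx_j-\bx_i|,
\]
so $|\bx_j-\bx_i|<\theta^{-1}r_i$ by Claim \ref{claim:cone}. The balls $P(\bx_j,\theta r_i/5)$ are disjoint and lie in $P(\bx_i,2\theta^{-1}r_i)$. Hence their number is at most $(10\theta^{-2})^{n+2}\le\Gamma$.

All the sets $U_i$ lie in $V\cap P(\pi_V\bx_0,2\theta R)$. Comparing Lebesgue measures in $V$, or counting measures if $V=\{\bo\}$, we get
\[
\sum_{i\in\mathcal I}(r_i/R)^{\dimP V}\le\Gamma.
\]
In case \ref{casea} this finishes the proof, since $\dimP V\le k$. In case \ref{caseb} we have $\dimP V\le k-1$, so $\sum_{i\in\mathcal I_h}(r_i/R)^k\le2^{-h}\Gamma$, and we sum over $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
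If $r\ge\theta$, then $\Gamma$ balls of radius $r$ cover $P(\by,1)$. Suppose $r<\theta$. Cover $E_r\cap P(\by,1)$ by at most $\Gamma$ balls $P(\bx,\theta R)$ with $\bx\in\Omega$ and $R=\theta$. Replace each pair $(\bx,R)$ having $R>r$ by the pairs $(\bx_i,r_i)$ from Lemma \ref{lem:cover}, and repeat. Each round multiplies the sum of the $k$-th powers of the radii by at most $\Gamma$. After $h$ rounds, every pair with radius greater than $r$ has index at most $D-h$. After $D+1$ rounds all radii therefore equal $r$, and there are at most $\Gamma^{D+2}r^{-k}$ pairs.
\end{proof}

\section{Regular Graphs}\label{sec:graphs}

In this section, we prove the counterpart of Theorem \ref{thm:graphs} for approximable functions.

\begin{theorem}\label{thm:abstractgraphs}
For each $\epsilon>0$, there are countably many $\bx_i\in\Omega$, radii $r_i\in(0,1]$, vertical planes $V_i\ni\bx_i$ with $\dimP V_i=k$, and compactly supported $\epsilon$-Lipschitz functions $F_i\colon V_i\to V_i^\perp$ such that
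\[
\sup|\partial_t^{1/2}F_i|\le\frac\epsilon3,\qquad\sum_ir_i^k\le\HP^k(\sC^k(u)\cap\Omega)+1.
\]
The graphs of the $F_i$ over $V_i\cap P(\bx_i,r_i)$ cover $\sC^k(u)\cap\Omega$ except for a set of $\sigma$-finite $\HP^{n-1}$ measure, which is empty if $k=n+1$.
\end{theorem}

We first sort the points according to their leading polynomials. For integers $m\in[1,D]$ and $j\ge1$, let $A_{m,j}$ be the set of $\bx\in\sC^k(u)\cap\Omega$ for which there are a homogeneous polynomial $q_\bx$ of degree $m$, with $\norm{q_\bx}\le j$, and an $\ell$-dimensional subspace $W_\bx\subseteq\R^n$ such that
\begin{equation}\label{eq:pieces}
\begin{aligned}
\norm{u-q_\bx(\cdot-\bx)}_{\bx,s}&\le js^{m+1/2}&&\text{for all }s\in(0,1],\\
|\pi_{W_\bx}z|&\le j\norm{z\cdot\nabla q_\bx}&&\text{for all }z\in\R^n.
\end{aligned}
\end{equation}
If $\ell=2$, define $A'_{m,j}$ in the same way, but with $\dim W_\bx=1$ and the further condition $\norm{\partial_tq_\bx}\ge1/j$. If $\ell=1$, let $A'_{m,j}\coloneqq\emptyset$. All these sets are compact, because $q_\bx$ and $W_\bx$ range over compact sets and the conditions pass to limits.

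\begin{lemma}\label{lem:pieces}
The sets $A_{m,j}$ and $A'_{m,j}$ cover $\sC^k(u)\cap\Omega$.
\end{lemma}

\begin{proof}
Let $\bx\in\sC^k(u)\cap\Omega$. Fix $R_1\le\bar R$ so small that the bound in Lemma \ref{lem:stop}\ref{stop1} is less than $1/(2D+2)$ for $R\le R_1$. Choose $R\in(0,R_1]$ to minimize $m\coloneqq\ind(\bx,R)$, and apply Lemma \ref{lem:stop} to $R^mu/\norm u_{\bx,R}$. By minimality, $\rho=0$. By Lemma \ref{lem:stop}\ref{stop1} and \eqref{eq:index}, the resulting polynomial is nonzero. Thus there is an admissible $q\ne0$, homogeneous of degree $m$, with
\[
\norm{u-q(\cdot-\bx)}^*_{\bx,s}=O(s^{m+1/2}).
\]
Since $\bx\in\sC^k(u)$, this forces $m\ge\ell$.

Let $W$ be the orthogonal complement of $\{z\colon z\cdot\nabla q=0\}$. Then $W\ne\{0\}$, since otherwise the equation for $q$ would make $q$ constant. If $\dim W\ge\ell$, any $\ell$-dimensional subspace of $W$ shows that $\bx\in A_{m,j}$ for large $j$. Otherwise $\ell=2$ and $\dim W=1$, so $q$ depends on only one spatial variable. If $\partial_tq$ vanished, the equation would make $q$ linear, contrary to $m\ge2$. Hence $\bx\in A'_{m,j}$ for large $j$.
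\end{proof}

\begin{lemma}\label{lem:local}
Each $A'_{m,j}$ has finite $\HP^{n-1}$ measure. Moreover, let $\bx_0\in A_{m,j}$ and $r\le\bar r(\epsilon,D,M,j)$. Then $A_{m,j}\cap P(\bx_0,r)$ lies in the graph over $V\cap P(\bx_0,r)$ of a compactly supported $\epsilon$-Lipschitz function $F\colon V\to V^\perp$ with $\sup|\partial_t^{1/2}F|\le\epsilon/3$, where $V\coloneqq\bx_0+(W_{\bx_0}^\perp\times\R)$.
\end{lemma}

\begin{proof}
In this proof, $C$ may depend on $D$, $M$, and $j$. Let $A$ be either $A_{m,j}$ or $A'_{m,j}$. Take $\bx,\by\in A$ with $\by-\bx=(z,\tau)$ and $0<d\coloneqq|\by-\bx|\le\frac12$, and put $\hat\bz\coloneqq(z/d,\tau/d^2)$. Comparing the two expansions \eqref{eq:pieces} on $P(\by,d)\subseteq P(\bx,2d)$ gives $\norm{q_\bx(\cdot+\hat\bz)-q_\by}\le Cd^{1/2}$. We first take the part of degree $m$, and then apply Lemma \ref{lem:split} to $q_\bx$, to obtain
\begin{equation}\label{eq:twopoint}
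\norm{q_\bx-q_\by}\le Cd^{1/2},\qquad\norm{z\cdot\nabla q_\bx}\le Cd^{3/2},\qquad|\tau|\,\norm{\partial_tq_\bx}\le Cd^{5/2}.
\end{equation}

Now fix $\bx_0\in A$, translate it to $\bo$, and put $W\coloneqq W_{\bx_0}$. If $\bx,\by\in A\cap P(\bo,r)$ and $r\le\frac14$, then \eqref{eq:pieces} and \eqref{eq:twopoint} give
\[
|\pi_Wz|\le j\norm{z\cdot\nabla q_{\bx_0}}\le C\big(r^{1/2}|z|+d^{3/2}\big)\le C\big(r^{1/2}|z|+|\tau|^{3/4}\big).
\]
For small $r$ we can absorb the contribution of $\pi_Wz$ on the right, and so
\begin{equation}\label{eq:graph}
|\pi_Wz|\le C\big(r^{1/2}|\pi_{W^\perp}z|+|\tau|^{3/4}\big).
\end{equation}

Suppose $A=A'_{m,j}$. By \eqref{eq:twopoint} and \eqref{eq:graph}, $|\pi_Wz|+|\tau|^{1/2}\le Cr^{1/4}d$. Hence $d\le2|\pi_{W^\perp}z|$ for small $r$. It follows that $A\cap P(\bo,r)$ is a Lipschitz image of a bounded subset of $W^\perp\cong\R^{n-1}$. By compactness, $\HP^{n-1}(A)<\infty$.

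Suppose $A=A_{m,j}$. Equip $V=W^\perp\times\R$ with the metric
\[
\varrho\big((x,t),(x',t')\big)\coloneqq r^{1/2}|x-x'|+|t-t'|^{3/4}.
\]
By \eqref{eq:graph}, $A\cap P(\bo,r)$ is the graph of a function $F$ on a subset of $V\cap P(\bo,r)$, and $F$ is $C$-Lipschitz for $\varrho$. As $F(\bo)=0$, we have $|F|\le Cr^{3/2}$. Set $F\coloneqq0$ on $V\setminus P(\bo,2r)$. This set has $\varrho$-distance at least $r^{3/2}$ from $V\cap P(\bo,r)$, so $F$ is still $C$-Lipschitz. A real-valued Lipschitz function on a subset of a metric space extends to the whole space with the same constant \cite{McS}. We extend each component of $F$ in this way. The result vanishes at $\bo$ and outside $P(\bo,2r)$, so
\[
|F(\bv)-F(\bv')|\le C\min\{\varrho(\bv,\bv'),r^{3/2}\}\le Cr^{1/2}|\bv-\bv'|\qquad\text{for all }\bv,\bv'\in V.
\]
In particular,
\[
|\partial_t^{1/2}F|\le C\int_0^\infty\min\{h^{3/4},r^{3/2}\}\,\frac{dh}{h^{3/2}}\le Cr^{1/2}.
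\]
The lemma follows by taking $\bar r$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstractgraphs}]
Write $\bigcup_{m,j}A_{m,j}$ as a disjoint union of Borel sets $A_1,A_2,\dots$, each contained in one $A_{m,j}$. By the definition of Hausdorff measure, $A_h$ can be covered by countably many balls $P(\bx_i,r_i)$ with $\bx_i\in A_h$, with radii as small as we wish, and with $\sum_ir_i^k\le\HP^k(A_h)+2^{-h}$. Apply Lemma \ref{lem:local} to each ball and sum over $h$. By Lemma \ref{lem:pieces}, the points that are not covered lie in $\bigcup_{m,j}A'_{m,j}$.
\end{proof}

\section{Parabolic Inequalities}

In this section, we show that solutions are approximable after a fixed dilation, and we deduce Theorems \ref{thm:graphs} and \ref{thm:volume}. Write $Q(\bx,r)\coloneqq B(x,r)\times(t-r^2,t)$ for the backward cylinder at $\bx=(x,t)$.

\subsection{Interior estimates and doubling}
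We use two known results. First, a solution to \eqref{eq:pde} solves a linear equation with bounded lower order coefficients. The interior estimates for such equations \cite[Theorem 4.8 and Chapter VI]{Lie} show that $u$ and $\nabla u$ are continuous. They also show that, if $r\le1$ and $Q(\bx,2r)$ lies in the domain, then
\begin{equation}\label{eq:interior}
\sup_{Q(\bx,r)}\big(|u|+r|\nabla u|\big)+r^{3/2}\sup_{\by\ne\by'\in Q(\bx,r)}\frac{|\nabla u(\by)-\nabla u(\by')|}{|\by-\by'|^{1/2}}\le C(M)\Big(r^{-n-2}\int_{Q(\bx,2r)}u^2\Big)^{1/2}.
\end{equation}
The second result is the doubling inequality, which we state with the direction of time reversed.

\begin{theorem}[{\cite[Theorems 2(1) and 3(2)]{EFV}}]\label{thm:EFV}
Suppose that $u$ satisfies \eqref{eq:pde} on $Q(\bx,4)$ and that $0<\int_{Q(\bx,4)}u^2\le\Theta'\int_{B(x,1)}u^2(\cdot,t)$. There are constants $C$ and $\bar r>0$, depending only on $n$, $M$, and $\Theta'$, such that
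\[
\int_{B(x,2r)}u^2(\cdot,t)\le C\int_{B(x,r)}u^2(\cdot,t)\quad\text{for }r\le\tfrac12,\qquad\int_{Q(\bx,2r)}u^2\le C\int_{Q(\bx,r)}u^2\quad\text{for }r\le\bar r.
\]
\end{theorem}

Assume \eqref{eq:theta}. For $\bx\in P(\bo,\frac12)$, we have $Q(\bx,4)\subseteq B(0,5)\times[-25,t]$ and $B(x,1)\supseteq B(0,\frac12)$. Thus Theorem \ref{thm:EFV} applies with $\Theta'=C\Theta$. Its first inequality shows that $u$ does not vanish identically on any $Q(\bx,r)$. Its second inequality, used twice, and \eqref{eq:interior} then give an integer $\kappa=\kappa(M,\Theta)\ge1$ such that
\begin{equation}\label{eq:doubling}
0<\sup_{Q(\bx,2r)}|u|\le2^\kappa\sup_{Q(\bx,r)}|u|\qquad\text{for }\bx\in P(\bo,\tfrac12),\ r\le\bar r(M,\Theta).
\end{equation}

\subsection{Polynomial approximation}
To approximate $u$ at scale $s$, we freeze the coefficients at a larger scale $R$ and take a Taylor polynomial. The scale $R$ is chosen to balance the two errors.

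\begin{proposition}\label{prop:approx}
Let $u$ satisfy \eqref{eq:pde} on $P(\bo,5)$ and \eqref{eq:theta}, and let $D\coloneqq2\kappa$. There is $r_0=r_0(M,\Theta)\in(0,1]$ such that, if $|\bx|\le\frac13$ and $s\le r_0$, then $\norm u_{\bx,s}>0$ and some admissible polynomial $p$ satisfies
\[
\norm{u-p}^*_{\bx,s}\le(s/r_0)^{1/2}\norm u_{\bx,s}.
\]
\end{proposition}

\begin{proof}
In this proof, $C=C(M,\Theta)$, and $s$ is small in terms of $M$ and $\Theta$. Put $\by\coloneqq(x,t+s^2)$, so that
\begin{equation}\label{eq:nested}
P(\bx,s)\subseteq Q(\by,2s)\subseteq P(\bx,2s).
\end{equation}
Define $\lambda$ by $\lambda^{\kappa+1}=s^{-1/2}$, and let $R\coloneqq\lambda s\le s^{1/2}$. Write $U(r)\coloneqq\sup_{Q(\by,r)}|u|$. By \eqref{eq:doubling}, $U(4R)\le C\lambda^\kappa U(2s)$.

The function $v(z,\tau)\coloneqq u(\by+(Rz,R^2\tau))/U(4R)$ is bounded by $1$ on $Q(\bo,4)$. By \eqref{eq:interior}, $\nabla v$ has $\frac12$-H\"older norm at most $C$ on $Q(\bo,2)$. With $b\coloneqq a(\by)$, we have
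\[
\partial_\tau v-\dv(b\nabla v)=g+\dv f,\qquad f(z,\tau)\coloneqq\big(a(\by+(Rz,R^2\tau))-b\big)\nabla v(z,\tau).
\]
By \eqref{eq:pde}, both the $L^\infty$ norm of $g$ and the $\frac12$-H\"older norm of $f$ are at most $CR$ on $Q(\bo,2)$.

Let $\Psi_h$ be the Gaussian fundamental solution of $\partial_\tau-\dv(b\nabla\,\cdot\,)$. Fix $\chi\in C_c^\infty(B(0,2))$ with $\chi=1$ on $B(0,1)$, and set
\[
w(\cdot,\tau)\coloneqq\int_{-2}^\tau\Big(\Psi_{\tau-\tau'}*(\chi g)(\cdot,\tau')+\sum_i\partial_i\Psi_{\tau-\tau'}*(\chi f^i)(\cdot,\tau')\Big)\,d\tau'.
\]
The kernel satisfies
\[
\int\Psi_h=1,\qquad\int|\nabla\Psi_h|\le Ch^{-1/2},\qquad\int\nabla^2\Psi_h=0,\qquad\int|z|^{1/2}|\nabla^2\Psi_h|\le Ch^{-3/4}.
\]
It follows that $|w|+|\nabla w|\le CR$ on $Q(\bo,1)$.

The function $v-w$ is bounded by $C$ and solves the homogeneous equation with matrix $b$ on $Q(\bo,1)$. Its derivatives of each fixed order are therefore bounded by $C$ on $Q(\bo,\frac12)$, and extend continuously to $\tau=0$. Its Taylor polynomial $\tilde p$ of degree $D$ at $\bo$ solves the same equation, because the operator lowers the degree by exactly two. Taylor's theorem gives
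\[
|v-\tilde p|+\lambda^{-1}|\nabla(v-\tilde p)|\le C(R+\lambda^{-D-1})\qquad\text{on }Q(\bo,2/\lambda).
\]
Our choices ensure that $\lambda^\kappa R=\lambda^{\kappa-D-1}=s^{1/2}$. Scaling back, we obtain an admissible $p$ with
\begin{equation}\label{eq:backward}
\sup_{Q(\by,2s)}\big(|u-p|+s|\nabla(u-p)|\big)\le Cs^{1/2}U(2s).
\end{equation}

By \eqref{eq:nested}, \eqref{eq:backward}, and \eqref{eq:norms},
\[
U(2s)\le C\norm p_{\bx,s}+Cs^{1/2}U(2s)\le C\norm u_{\bx,s}+Cs^{1/2}U(2s).
\]
For small $s$ this gives $0<U(2s)\le C\norm u_{\bx,s}$. Hence $\norm{u-p}^*_{\bx,s}\le Cs^{1/2}\norm u_{\bx,s}$, and the proposition follows with a sufficiently small $r_0\le C^{-2}$.
\end{proof}

\subsection{Proofs of the general theorems}

\begin{proof}[Proof of Theorems \ref{thm:graphs} and \ref{thm:volume}]
Let $\Omega_0\coloneqq\{|\bx|\le\frac13\}$. By Proposition \ref{prop:approx}, the function $u(r_0x,r_0^2t)$ is $D$-approximable on the corresponding dilate $\Omega$ of $\Omega_0$. Cover $\Omega$ by $Cr_0^{-n-2}$ unit balls, apply Theorem \ref{thm:cover} to each, and scale back. We find that $\sC^k(u)\cap\Omega_0$ can be covered by $C(M,\Theta)r^{-k}$ balls of radius $r$ for every $r\le r_0$. The same is trivially true for $r_0\le r\le1$.

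When $r\le\frac1{12}$, every point within distance $r$ of $P(\bo,\frac14)$ belongs to $\Omega_0$. This proves Theorem \ref{thm:volume}.

Letting $r\to0$ in the covering bound gives $\HP^k(\sC^k(u)\cap\Omega_0)\le C(M,\Theta)$. Now apply Theorem \ref{thm:abstractgraphs} to the dilated function and scale back. Parabolic dilation of a graph preserves its Lipschitz constant and $\sup|\partial_t^{1/2}F|$. The BMO norm is at most twice the supremum, so the functions $F_i$ are $\epsilon$-regular. The exceptional set is $\HP^k$-null because $k>n-1$. This proves Theorem \ref{thm:graphs}.
\end{proof}

\section{Caloric Functions}

In this section, we deduce Theorem \ref{thm:caloric} from Theorem \ref{thm:cover} with $M=0$. The approximating polynomials are now Taylor polynomials of $u$, and Theorem \ref{thm:EFV} is not needed.

We recall some elementary properties of the Gaussian norms. Let $v$ be the difference of a function satisfying \eqref{eq:growth} and a caloric polynomial. The heat kernel representation and the Cauchy--Schwarz inequality give
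\begin{equation}\label{eq:pointwise}
|v(y,t')|\le Ce^{|y-x|^2/(2s^2)}[v]_{\bx,s}\qquad\text{for }|t'-t|\le s^2/2.
\end{equation}
This holds first for $\bx=\bo$ and $s=\sqrt T$. The resulting growth bound justifies it for all $|\bx|\le1$ and $s\le32$, which covers every use below. From \eqref{eq:pointwise} we obtain, by the interior gradient estimate and by integration respectively,
\begin{equation}\label{eq:gauss}
\norm v^*_{\bx,s}\le C[v]_{\bx,3s},\qquad\qquad[v]_{\by,s}\le C[v]_{\bx,4s}\quad\text{if }|\by-\bx|\le s.
\end{equation}
If $v_j$ is the term of degree $j$ in the Taylor series of $v$ at $\bx$, then the Hermite expansion gives
\begin{equation}\label{eq:hermite}
[v]^2_{\bx,s}=\sum_{j\ge0}s^{2j}[v_j]^2_{\bx,1}.
\end{equation}
Thus $\log[u]_{\bx,s}$ is a nondecreasing convex function of $\log s$. When $\bx=\bo$, its slope is $N(s^2)$ for $s\le\sqrt T$.

\begin{proof}[Proof of Theorem \ref{thm:caloric}]
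Let $|\bx|\le1$. By \eqref{eq:gauss} and the frequency bound,
\[
0<[u]_{\bo,1}\le C[u]_{\bx,4},\qquad[u]_{\bx,8}\le C[u]_{\bo,32}\le C\,32^\Lambda[u]_{\bo,1}.
\]
Hence $[u]_{\bx,8}\le2^D[u]_{\bx,4}$ for an integer $1\le D\le C\Lambda$. By convexity, $[u]_{\bx,s}\ge s^D[u]_{\bx,1}>0$ for $s\le1$. Below, $K\ge3$ denotes a constant of the form $C^{D^2}$, which may increase from line to line.

Let $p$ be the Taylor polynomial of $u$ at $\bx$ of degree $D$. For $s\le\frac13$, \eqref{eq:gauss} and \eqref{eq:hermite} give
\[
\norm{u-p}^*_{\bx,s}+[u-p]_{\bx,s}\le C(3s)^{D+1}[u]_{\bx,1}\le Ks[u]_{\bx,s}.
\]
Gaussian moments of order at most $2D$ are bounded by $(CD)^D$, so $[p]_{\bx,s}\le K\norm p_{\bx,s}$. It follows that $[u]_{\bx,s}\le K\norm u_{\bx,s}+Ks[u]_{\bx,s}$. Therefore there is $r_0=K^{-1}$ such that
\begin{equation}\label{eq:caloricapprox}
[u]_{\bx,s}\le K\norm u_{\bx,s},\qquad\norm{u-p}^*_{\bx,s}\le(s/r_0)\norm u_{\bx,s}\qquad\text{for }s\le r_0.
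\end{equation}
In particular, $u(r_0x,r_0^2t)$ is $D$-approximable on the corresponding dilate of $\{|\bx|\le1\}$.

Now let $\bx\in\sC^k_r(u)$, where $3r\le r_0$, and let $p_0$ be the Taylor polynomial of $u$ at $\bx$ of degree $\ell-1$. Set
\[
\mu\coloneqq[p_0]_{\bx,r}=\big(u(\bx)^2+2(\ell-1)r^2|\nabla u(\bx)|^2\big)^{1/2},\qquad\eta\coloneqq[u-p_0]_{\bx,3r}.
\]
By \eqref{eq:gauss}, and by \eqref{eq:effective} with $s=r$,
\[
\tfrac{15}{16}\mu-C\eta\le\inf_{P(\bx,r/16)}\big(u^2+2(\ell-1)r^2|\nabla u|^2\big)^{1/2}\le8^{-1/2}(\mu+\eta).
\]
Thus $\mu\le C\eta$. For $3r\le s\le r_0$, \eqref{eq:hermite} gives $\eta\le(3r/s)^\ell[u]_{\bx,s}$. Using \eqref{eq:caloricapprox}, we conclude that
\[
J_su(\bx)\le2(s/r)^{\ell-1}\mu\le\frac{Cr}s[u]_{\bx,s}\le\frac{Kr}s\norm u_{\bx,s}.
\]

If $Kr\le r_0$, this says that the dilate of $\sC^k_r(u)$ is contained in $E_{Kr/r_0}$. By Theorem \ref{thm:cover}, $\sC^k_r(u)$ is then covered by $C^{D^2}r^{-k}$ balls of radius $Kr$, and the estimate follows because $D\le C\Lambda$. If $Kr>r_0$, then $r\ge C^{-D^2}$, and the estimate follows from $P(\sC_r^k(u),r)\subseteq P(\bo,2)$.
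\end{proof}

\begin{thebibliography}{HKM25}

\bibitem[AV88]{AV} G.~Alessandrini and S.~Vessella, \emph{Local behaviour of solutions to parabolic equations}, Comm. Partial Differential Equations \textbf{13} (1988), 1041--1058.

\bibitem[Cam64]{Cam} S.~Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{18} (1964), 137--160.

\bibitem[Che26]{Che} X.~Chen, \emph{Singular sets and doubling properties in parabolic homogenization}, arXiv:2609.38952 (2026).

\bibitem[CNV15]{CNV} J.~Cheeger, A.~Naber, and D.~Valtorta, \emph{Critical sets of elliptic equations}, Comm. Pure Appl. Math. \textbf{68} (2015), 173--209.

\bibitem[EFV06]{EFV} L.~Escauriaza, F.~J. Fern\'andez, and S.~Vessella, \emph{Doubling properties of caloric functions}, Appl. Anal. \textbf{85} (2006), 205--223.

\bibitem[Han94]{Han94} Q.~Han, \emph{Singular sets of solutions to elliptic equations}, Indiana Univ. Math. J. \textbf{43} (1994), 983--1002.

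\bibitem[Han98]{Han98} Q.~Han, \emph{On the Schauder estimates of solutions to parabolic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{27} (1998), 1--26.

\bibitem[Hay74]{Hay} W.~K. Hayman, \emph{The local growth of power series: a survey of the Wiman--Valiron method}, Canad. Math. Bull. \textbf{17} (1974), 317--358.

\bibitem[HJ23]{HJ23} Y.~Huang and W.~Jiang, \emph{Volume estimates for singular sets and critical sets of elliptic equations with H\"older coefficients}, arXiv:2309.08089 (2023).

\bibitem[HJ24]{HJ24} Y.~Huang and W.~Jiang, \emph{The nodal sets of solutions to parabolic equations}, arXiv:2406.05877 (2024).

\bibitem[HKM25]{HKM} M.~Hallgren, R.~Koirala, and Z.~Ma, \emph{Structure theory of parabolic nodal and singular sets}, arXiv:2511.11570 (2025).

\bibitem[HL94]{HL} Q.~Han and F.-H. Lin, \emph{Nodal sets of solutions of parabolic equations. II}, Comm. Pure Appl. Math. \textbf{47} (1994), 1219--1238.

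\bibitem[JW26]{JW} W.~Jiang and J.~Wang, \emph{Geometric sets of elliptic equations with Dini coefficients}, arXiv:2609.17224 (2026).

\bibitem[Lie96]{Lie} G.~M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem[LS24]{LS} F.~Lin and Z.~Shen, \emph{Critical sets of solutions of elliptic equations in periodic homogenization}, Comm. Pure Appl. Math. \textbf{77} (2024); arXiv:2203.13393.

\bibitem[McS34]{McS} E.~J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem[NV17]{NV} A.~Naber and D.~Valtorta, \emph{Volume estimates on the critical sets of solutions to elliptic PDEs}, Comm. Pure Appl. Math. \textbf{70} (2017), 1835--1897.

\bibitem[Poo96]{Poo} C.-C. Poon, \emph{Unique continuation for parabolic equations}, Comm. Partial Differential Equations \textbf{21} (1996), 521--539.

\end{thebibliography}

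\end{document}
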